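\documentclass[10pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\slas}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mg}{\overline{\mathrm{M}}_{g}}
\newcommand{\SPB}{\mathrm{SPB}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{\textbf{A short construction of the compactified universal moduli space of principal $G$-bundles}}
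\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $G$ semisimple and $g\geq2$, Mu\~noz Casta\~neda compactified the universal moduli space of semistable principal $G$-bundles over $\Mg$ by means of $\delta$-semistable singular principal bundles. We give a short proof of this theorem which assumes no moduli space of decorated sheaves. Two elementary estimates identify $\delta$-semistability with GIT semistability on all stable curves at once, with an explicit twist. A single quotient over $\Mg$ then gives the moduli space.
\end{abstract}

\noindent\textsl{Keywords:} principal bundles, swamps, geometric invariant theory, stable curves

\noindent\textsl{2020 MSC:} 14H60; 14D20; 14L24.

\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field $\C$ of characteristic $0$, and let $g\geq2$. Semistable principal $G$-bundles on a smooth projective curve $X$ of genus $g$ have a projective moduli space $\mathrm{M}^{ss}_X(G)$, due to Ramanathan \cite{Rama}. One would like to let $X$ vary and degenerate to a stable curve. For vector bundles this was done by Pandharipande \cite{Pando}, with torsion-free sheaves as limits.

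Schmitt \cite{Sch02} proposed limits for $G$-bundles. Fix a faithful representation $\rho:G\hookrightarrow\SL(V)$ of dimension $r$. A $G$-bundle can be encoded by a vector bundle $\F$ of rank $r$ and an algebra homomorphism $\tau:S^\bullet(V\otimes\F)^G\to\Oo_X$. Letting $\F$ be torsion-free and $\tau$ be any nontrivial homomorphism gives the \emph{singular principal $G$-bundles}. Each of them determines a tensor $\phi_\tau$ of a fixed degree $a$ on $\F$, called a \emph{swamp}, and hence a notion of semistability depending on a parameter $\delta$.

We polarize stable curves by their dualizing sheaves and fix
\[
\delta\in\mathbb{Q}_{>0},\qquad \alpha=r(2g-2),\qquad P(m)=\alpha m+P(0)\in\mathbb{Z}[m].
\]
We write $\SPB^{(s)s}_X$ for the moduli space of $\delta$-(semi)stable singular principal $G$-bundles on $X$ with Hilbert polynomial $P$. Its existence is reproved below. Our purpose is to give a simpler proof of the main theorem of Mu\~noz Casta\~neda \cite{MC}.

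\begin{theo}[Theorems \ref{main} and \ref{smooth}]
\leavevmode
\begin{enumerate}
\item Stable curves of genus $g$ with a $\delta$-semistable singular principal $G$-bundle of Hilbert polynomial $P$ have a projective moduli scheme $\SPB^{ss}_g$, with a morphism $\Theta:\SPB^{ss}_g\to\Mg$. An open subscheme $\SPB^s_g$ is a coarse moduli space for the $\delta$-stable objects.
\item For every stable curve $X$, the fiber of $\SPB^{(s)s}_g$ over $[X]$ is $\SPB^{(s)s}_X/\Aut(X)$.
\item Let $P(0)=r(1-g)$. For $X$ smooth, this fiber is $\mathrm{M}^{(s)s}_X(G)/\Aut(X)$. The open part of $\SPB^{(s)s}_g$ over $\mathrm{M}_g$ is the universal moduli space $\mathrm{M}^{(s)s}_g(G)$ of (semi)stable principal $G$-bundles.
\end{enumerate}
\end{theo}

Here a moduli scheme is a scheme that corepresents the moduli functor. Part 2 means that $\SPB^{(s)s}_X/\Aut(X)\to\SPB^{(s)s}_g$ is a closed immersion whose image is the preimage of $[X]$; see Remark \ref{nilpotents}. Part 3 is stated in \cite{MC} for large $\delta$, and is proved here for all $\delta>0$.

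Everything rests on the following result.

\begin{theo}[Lemma \ref{bounded} and Theorem \ref{comparison}]
Let $k\geq2$ satisfy
\[
P(k)>a\delta+\alpha\bigl(a\delta+(2r+1)g\bigr).
\]
On any stable curve of genus $g$, if $(\F,\phi)$ is a $\delta$-semistable swamp, then $\F(k)$ is globally generated and $H^1(\F(k))=0$. For the polarization of Section \ref{git}, a swamp on a quotient $\F$ of $\C^{P(k)}\otimes\Oo_X(-k)$ is GIT-(semi)stable if and only if it is $\delta$-(semi)stable and $\C^{P(k)}\to H^0(\F(k))$ is bijective.
\end{theo}

\subsection{The strategy and known results}

\subsubsection{The fiber-wise problem}
The proof in \cite{MC} follows the construction of G\'omez and Sols \cite{GS}, which was designed for varieties of any dimension, and makes each of its constants independent of the curve. This takes a boundedness theorem, the Le Potier--Simpson estimate, regularity bounds for tensor products, a reduction to finitely many weights, two auxiliary notions of semistability, and a passage to polynomial inequalities in a second twist $l$.

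None of these is used here. Hilbert polynomials on a curve are linear. For a fixed $l$, the Hilbert--Mumford inequality of a filtration $W^\bullet$ of $\C^{P(k)}$ is therefore exactly the $\delta$-semistability inequality of the induced filtration $\F^\bullet$, plus the error term
\[
(1+\beta)\sum_i\bigl(\dim W^i-\chi(\F^i(k))\bigr),\qquad 0<\beta\leq1 .
\]
Since $\F^i(k)$ is globally generated, $h^1(\F^i(k))\leq rg$. In a semistable swamp, Serre duality shows that this $h^1$ vanishes unless $\F^i$ is negative enough to absorb the error. The curve enters only through its genus, so uniformity is automatic.

\subsubsection{The relative problem}
In \cite{MC} one first builds a universal moduli space of swamps, by embedding in a product of three projective spaces and varying the linearization as in \cite{Pando}. One then invokes the injectivity of $\tau\mapsto\phi_\tau$ proved in \cite{MC2}. We only need that $\phi_\tau\neq0$, which is checked at a generic point. The moduli space is then the $\Proj$, over $\Mg$, of an algebra of invariants. Restricting invariants to a fiber determines both the semistable locus and the fibers of $\Theta$. On smooth curves, testing two filtrations replaces the results on asymptotic semistability \cite{Sch04} quoted in \cite{MC}.

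\subsubsection{Known results}
Relative moduli spaces were constructed for swamps by Langer \cite{L}, and for singular principal bundles on nodal curves in \cite{MC2}. One can combine them with the relative GIT of Hu \cite{Hu}, as Cooper \cite{Cooper} does for sheaves. That route still depends on the construction of \cite{GS}. The limit $\delta\gg0$ on singular curves, which is not part of the theorem above, is described in \cite{MS}.

Several ideas below are borrowed. The parameter spaces and the polarization follow \cite{Simpson,GS,Sch02}, and discarding the very negative terms of a filtration is a device of \cite{GS}. Lemma \ref{rg} is classical, and the boundedness proof of \cite{MC} also starts from Serre duality. Destabilizing a point by a map to the canonical bundle is classical too; for decorated sheaves see \cite{conic,Sch-univ}. That torsion needs no deformation argument on curves is remarked in \cite{L}. Proposition \ref{quotient} is a variant of the GIT over a base of \cite{Simpson}. The Harder--Narasimhan filtration weighted by its slopes is used for boundedness in \cite{GLSS,MS}. We claim no novelty for the statement of Proposition \ref{honest}; compare the semistable reduction theorem of \cite{GLSS}.

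\subsection{Outline of the paper}
Section \ref{sec2} treats boundedness and the Hilbert--Mumford criterion. Section \ref{sec3} proves parts 1 and 2 of the theorem, and Section \ref{sec4} proves part 3. We take for granted Quot and Hom schemes, basic geometric invariant theory \cite{GIT}, and Gieseker's construction of $\Mg$. Section \ref{sec4} also uses classical facts on bundles over a smooth curve, which are stated there. Schemes are of finite type over $\C$, and points are closed unless called generic.

\section{Uniform boundedness and GIT semistability}\label{sec2}

\subsection{Preliminaries}

Let $X$ be a stable curve of genus $g$ and $\Oo_X(1)=\omega_X$. The multiplicity $\alpha(\E)$ of a coherent sheaf is defined by $\chi(\E(m))=\alpha(\E)m+\chi(\E)$. It is a nonnegative integer, and it vanishes only if $\E$ has finite support. A sheaf has \emph{uniform rank $r$} if it has rank $r$ on every component of $X$.

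Fix integers $a,b\geq1$. A \emph{swamp} is a coherent sheaf $\F$ of uniform rank $r$ and Hilbert polynomial $P$, with a nonzero map $\phi:\F^{\otimes a}\to\Oo_X^{\oplus b}$ (equivalently, $(\F^{\otimes a})^{\oplus b}\to\Oo_X$). We allow $\F$ to have torsion. Since $X$ is reduced, the vanishing of a map to $\Oo_X$ can be tested at the generic points.

A \emph{filtration} of a sheaf or vector space is a chain $\F=\F^0\supseteq\F^1\supseteq\cdots$ which is eventually zero. Repetitions are allowed, and play the role of weights. The filtration is \emph{trivial} if each term is $0$ or $\F$. Put
\begin{align*}
\theta(\E)&=\chi(\E)-\frac{P(0)-a\delta}{\alpha}\,\alpha(\E),\\
e(\F^\bullet)&=\max\{i_1+\dots+i_a:\ \phi|_{\F^{i_1}\otimes\dots\otimes\F^{i_a}}\neq0\},\\
\Lambda(\F^\bullet)&=\sum_{i\geq1}\theta(\F^i)-\delta\,e(\F^\bullet).
\end{align*}
The function $\theta$ is additive, and $\theta(\F)=a\delta$. The function $e$ is monotone:
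\begin{equation}\label{monotone}
e(\E^\bullet)\leq e(\F^\bullet)\quad\text{if }\E^i\subseteq\F^i\text{ for all }i.
\end{equation}

\begin{definition}\label{defss}
A swamp is \emph{$\delta$-semistable} if $\Lambda(\F^\bullet)\leq0$ for all filtrations. It is \emph{$\delta$-stable} if, moreover, equality holds only for trivial filtrations.
\end{definition}

The filtration $\F\supseteq\E\supseteq0$ has $e\leq a$. So a $\delta$-semistable swamp satisfies
\begin{equation}\label{onestep}
\theta(\E)\leq a\delta\quad\text{for all }\E\subseteq\F.
\end{equation}
If $\E$ is the torsion subsheaf, then $e=0$ and $\theta(\E)$ is the length of $\E$. Thus $\delta$-semistability forces $\F$ to be torsion-free.

\begin{remark}
This agrees with the definition in \cite{MC}. There $\F$ is torsion-free, and one tests chains $0\subsetneq\F_1\subsetneq\dots\subsetneq\F_{t+1}=\F$ with weights $m_1,\dots,m_t\in\mathbb{Q}_{>0}$. With $\alpha_i=\alpha(\F_i)$, the quantity required to be nonpositive (negative, for stability) is
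\[
\sum_{i}m_i\bigl(\alpha\chi(\F_i)-\alpha_iP(0)\bigr)+\delta\min\{\gamma_{j_1}+\dots+\gamma_{j_a}:\phi|_{\F_{j_1}\otimes\dots\otimes\F_{j_a}}\neq0\},
\]
where $\gamma_j=\sum_im_i\alpha_i-\alpha\sum_{i:\,\alpha_i\geq\alpha_j}m_i$. Scale the $m_i$ to be integers, and let $\F^1,\F^2,\dots$ list $\F_t,\dots,\F_1$, with $\F_i$ repeated $m_i$ times. The last term generically equal to $\F_j$ has index $\sum_{i:\,\alpha_i\geq\alpha_j}m_i$. Hence the minimum is $a\sum m_i\alpha_i-\alpha e(\F^\bullet)$, and the whole quantity is $\alpha\Lambda(\F^\bullet)$. Every nontrivial filtration arises in this way up to extra copies of $\F$, which do not change $\Lambda$. Replacing the polarization $\omega_X$ by a power does not change $\Lambda$ either.
\end{remark}

\subsection{Uniform boundedness}

Fix once and for all an integer $k\geq2$ such that, with $n=P(k)$,
\begin{equation}\label{c}
c:=\frac{n-a\delta}{\alpha}>a\delta+(2r+1)g.
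\end{equation}
Then $\theta(\E)=\chi(\E(k))-c\,\alpha(\E)$ for every coherent sheaf $\E$.

\begin{lemma}\label{rg}
If $\E$ is globally generated and has rank at most $r$ on each component of $X$, then $h^1(\E)\leq rg$.
\end{lemma}
\begin{proof}
A general map $\Oo_X^{\oplus r}\to\E$ is onto at every generic point. Its cokernel has finite support, so it induces a surjection on $H^1$.
\end{proof}

\begin{lemma}\label{bounded}
Let $(\F,\phi)$ be $\delta$-semistable. If $\E\subseteq\F$ and $H^1(\E(k))\neq0$, then $\theta(\E)<-2rg$. In particular, $H^1(\F(k))=0$ and $\F(k)$ is globally generated.
\end{lemma}
\begin{proof}
Serre duality gives a nonzero map $\E(k)\to\omega_X$. Its image $\mathscr{I}(k)$ has multiplicity at least $1$ and at most $g$ independent sections, so $\theta(\mathscr{I})\leq g-c$. Applying \eqref{onestep} to the kernel of $\E\to\mathscr{I}$, we get
\[
\theta(\E)\leq a\delta+g-c<-2rg.
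\]
A subsheaf $\E\subseteq\F$ of colength $0$ or $1$ has $\theta(\E)\geq a\delta-1>-2rg$, so $H^1(\E(k))=0$. Thus $h^0(\F(k))=n$, while every subsheaf of colength $1$ in $\F(k)$ has $h^0=n-1$. No such subsheaf contains all the sections of $\F(k)$, so these sections generate.
\end{proof}

\subsection{Comparison of $\delta$-semistability and GIT semistability}\label{git}

Let $f:\X\to B$ be a family of stable curves of genus $g$, and let $W=\C^n$. Consider the relative Quot scheme of quotients $q:W\otimes\Oo(-k)\to\F$ with Hilbert polynomial $P$. Let $Q$ be the locus where $\F$ has uniform rank $r$.

This locus is open and closed (cf.\ \cite{Pando}), hence projective over $B$. Indeed, by flatness the universal quotient is locally free wherever its restriction to the fiber is. So the locus where some component has rank $j$ is the image of an open set under a flat map. It is therefore open, and $Q$ is closed. On the other hand, since the multiplicity is $\alpha$, a point lies outside $Q$ exactly when the closed set $\{x:\dim\F\otimes\C(x)>r\}$ has a one-dimensional fiber over it. By properness this is a closed condition.

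Choose an integer $l\geq k+c$ such that $H^1(\F(l))=0$ for all quotients, and such that the line bundle $\lambda$ on $Q$ with fibers $\det H^0(\F(l))$ is ample over $B$. Any large $l$ will do \cite[Proposition 2.2.5]{HL}. Put
\[
\beta=\frac{c}{l-k}\in(0,1].
\]
Let $\mathbf{P}\to B$ be the bundle of lines in $(W^{\otimes a})^\vee\otimes f_*\Oo(ak)^{\oplus b}$. On $Q\times_B\mathbf{P}$, let $L$ be a positive power of $\lambda^{\beta}\boxtimes\Oo_{\mathbf{P}}(\delta)$ with integral exponents. It is ample over $B$ and $\SL(W)$-linearized.

A swamp $\phi$ on a quotient $q$ over a curve $X$ of the family induces a nonzero map $\Phi:W^{\otimes a}\to H^0(\Oo_X(ak))^{\oplus b}$. This gives a point $(q,\Phi)$ of a fiber of $Q\times_B\mathbf{P}\to B$. GIT-(semi)stability refers to $L$ and the action of $\SL(W)$ on this fiber.

\begin{theorem}\label{comparison}
The point $(q,\Phi)$ is GIT-(semi)stable if and only if $(\F,\phi)$ is $\delta$-(semi)stable and $W\to H^0(\F(k))$ is bijective.
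\end{theorem}

\begin{proof}
For a subspace $W'\subseteq W$, put $\F_{W'}=q(W'\otimes\Oo_X(-k))$ and
\begin{align}
\theta_\beta(W')&=(1+\beta)\dim W'-\beta\chi(\F_{W'}(k))-c\,\alpha(\F_{W'})\label{first}\\
&=\theta(\F_{W'})+(1+\beta)\bigl(\dim W'-\chi(\F_{W'}(k))\bigr).\label{second}
\end{align}
For a filtration $W^\bullet$ of $W$, put
\[
\Lambda_\beta(W^\bullet)=\sum_{i\geq1}\theta_\beta(W^i)-\delta\,e(\F_{W^\bullet}).
\]

\emph{Step 1: the Hilbert--Mumford criterion.}
Split a filtration as $W^i=\bigoplus_{j\geq i}W_j$, and give $W_j$ the weight $j-w$, where $w=\frac1n\sum_{i\geq1}\dim W^i$. This is a rational one-parameter subgroup of $\SL(W)$, trivial exactly when $W^\bullet$ is. Every one-parameter subgroup arises in this way.

The limit of $q$ is the graded sheaf of $\F_{W^\bullet}$, and Mumford's weight for $\lambda$ is
\[
\sum_{j\geq0}(j-w)\,\chi\bigl((\F_{W^j}/\F_{W^{j+1}})(l)\bigr)=\sum_{i\geq1}\chi(\F_{W^i}(l))-P(l)w
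\]
\cite[Lemmas 4.4.3 and 4.4.4]{HL}. The sign convention is that semistable points have nonnegative weights. Mumford's weight for $\Oo_{\mathbf{P}}(1)$ is the largest weight of $W^{\otimes a}$ on which $\Phi$ is nonzero, namely $e(\F_{W^\bullet})-aw$. By the definitions of $\beta$ and $c$,
\[
\beta\chi(\E(l))=\beta\chi(\E(k))+c\,\alpha(\E),\qquad \beta P(l)+a\delta=(1+\beta)n.
\]
So $\beta$ times the first weight plus $\delta$ times the second is $-\Lambda_\beta(W^\bullet)$. Hence $(q,\Phi)$ is semistable if and only if $\Lambda_\beta\leq0$ on all filtrations. It is stable if and only if, moreover, equality holds only for trivial ones.

\smallskip
\emph{Step 2: $\delta$-(semi)stability implies GIT-(semi)stability.}
Suppose that $(\F,\phi)$ is $\delta$-semistable and $W=H^0(\F(k))$. Given $W^\bullet$, write $\F^i=\F_{W^i}$. Since $W^i\subseteq H^0(\F^i(k))$, formula \eqref{second} gives
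\[
\theta_\beta(W^i)\leq\theta(\F^i)+2h^1(\F^i(k)).
\]
If $h^1(\F^i(k))\neq0$, the right side is negative by Lemmas \ref{rg} and \ref{bounded}. Delete all such terms from $\F^\bullet$ and renumber. The resulting filtration $\E^\bullet$ has $\E^i\subseteq\F^i$, so \eqref{monotone} gives
\[
\Lambda_\beta(W^\bullet)\leq\Lambda(\E^\bullet)\leq0.
\]
If $\Lambda_\beta(W^\bullet)=0$, then nothing was deleted, $W^i=H^0(\F^i(k))$ for all $i$, and $\Lambda(\F^\bullet)=0$. If the swamp is $\delta$-stable, $\F^\bullet$ is then trivial, and so is $W^\bullet$.

\smallskip
\emph{Step 3: a semistable point has $W=H^0(\F(k))$.}
Let $(q,\Phi)$ be semistable. We test filtrations $W\supseteq W'\supseteq0$. If $W'$ is the kernel of $W\to H^0(\F(k))$, then $\F_{W'}=0$ and $\Lambda_\beta=(1+\beta)\dim W'$. Hence this map is injective, and it suffices to prove $H^1(\F(k))=0$.

Otherwise there is a nonzero map $\F(k)\to\omega_X$. Let $W'$ be the kernel of the induced map $W\to H^0(\omega_X)$. Then
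\[
\dim W'\geq n-g,\qquad\alpha(\F_{W'})\leq\alpha-1,\qquad\chi(\F_{W'}(k))\leq h^0(\F(k))\leq n+rg,
\]
the last by Lemma \ref{rg}. Using \eqref{first}, $e\leq a$ and $n=c\alpha+a\delta$, we reach the contradiction
\[
\Lambda_\beta\geq(1+\beta)(n-g)-\beta(n+rg)-c(\alpha-1)-a\delta\geq c-(r+2)g>0.
\]

\smallskip
\emph{Step 4: GIT-(semi)stability implies $\delta$-(semi)stability.}
Let $(q,\Phi)$ be semistable. Given a filtration $\F^\bullet$, put $W^i=H^0(\F^i(k))\subseteq W$. Then $\F_{W^i}\subseteq\F^i$, so $\chi(\F_{W^i}(k))\leq h^0(\F_{W^i}(k))=\dim W^i$. By \eqref{first},
\[
\theta_\beta(W^i)\geq\dim W^i-c\,\alpha(\F_{W^i})\geq\dim W^i-c\,\alpha(\F^i)\geq\theta(\F^i).
\]
With \eqref{monotone} this gives $\Lambda(\F^\bullet)\leq\Lambda_\beta(W^\bullet)\leq0$. So the swamp is $\delta$-semistable, and in particular torsion-free.

Suppose that the point is stable and $\Lambda(\F^\bullet)=0$. Then $W^\bullet$ is trivial and $\alpha(\F^i)=\alpha(\F_{W^i})$ for all $i$. If $W^i=W$, then $\F^i=\F$. If $W^i=0$, then $\alpha(\F^i)=0$, so $\F^i=0$. Thus $\F^\bullet$ is trivial.
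\end{proof}

\section{The universal moduli space of singular principal bundles}\label{sec3}

\subsection{Singular principal bundles and their swamps}

For a coherent sheaf $\F$, put $\Ss(\F)=S^\bullet(V\otimes\F)^G$. The Reynolds operator makes it a functorial direct summand of $S^\bullet(V\otimes\F)$. Hence $\Ss$ commutes with pullback and preserves surjections. An algebra homomorphism $\tau:\Ss(\F)\to\Oo_X$ is \emph{nontrivial} if it is nonzero in some positive degree. Composing $\tau$ with multiplication and the Reynolds operator gives symmetric forms
\[
\tau_d:(V\otimes\F)^{\otimes d}\longrightarrow\Oo_X.
\]

Fix any $s$ such that $S^\bullet(V\otimes\C^r)^G$ is generated in degrees at most $s$, and put $a=s!$. The integer $s$ chosen in \cite{MC} has this property. The products
\[
\tau_1^{\otimes d_1}\otimes\dots\otimes\tau_s^{\otimes d_s}:(V\otimes\F)^{\otimes a}\longrightarrow\Oo_X,\qquad d_1+2d_2+\dots+sd_s=a,
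\]
written in a basis of $V^{\otimes a}$, are the components of a map $\phi_\tau:\F^{\otimes a}\to\Oo_X^{\oplus b}$.

If $\F$ has uniform rank $r$ and $\tau$ is nontrivial, then $\phi_\tau\neq0$, even when $\F$ has torsion. Indeed, $\tau$ is nontrivial at some generic point, where $\F$ is free of rank $r$. At that point some $\tau_d$ with $1\leq d\leq s$ is nonzero, and hence so is $\tau_d^{\otimes a/d}$.

\begin{definition}
A \emph{singular principal $G$-bundle} on $X$ is a torsion-free sheaf $\F$ of uniform rank $r$ and Hilbert polynomial $P$, with a nontrivial $\tau$. It is \emph{$\delta$-(semi)stable} if the swamp $(\F,\phi_\tau)$ is.
\end{definition}

A \emph{family} over $T$ consists of a stable curve $X_T\to T$ of genus $g$, a $T$-flat coherent sheaf $\F_T$, and a homomorphism $\tau_T:\Ss(\F_T)\to\Oo_{X_T}$ giving a singular principal $G$-bundle on each fiber. Let $\mathbf{SPB}^{(s)s}_g$ be the functor of isomorphism classes of fiber-wise $\delta$-(semi)stable families. Let $\mathbf{SPB}^{(s)s}_X$ be the analogous functor for a fixed curve $X$.

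\subsection{Gieseker's construction of $\Mg$}

We use the following facts \cite{DM,Gies}. Families of stable curves of genus $g$ with a trivialization of the projective bundle of $10$-canonical forms are represented by a quasi-projective scheme $H$. The group $\Gamma=\mathrm{PGL}_{19(g-1)}$ acts on $H$ and on the universal curve $\X\to H$. The stabilizer $\Gamma_h$ of a point $h$ is the finite group $\Aut(\X_h)$. There is a good geometric quotient $\pi:H\to\Mg$, and $\Mg$ is projective. In particular $\pi$ is affine, and its fibers are, as sets, the orbits.

We apply Section \ref{git} with $B=H$. Since $\omega_{\X/H}$ is canonically $\Gamma$-linearized, $\Gamma$ acts on $Q$, $\mathbf{P}$ and $L$. This action commutes with that of $K:=\SL(W)$.

\subsection{The parameter space and the polarization}

Let $\F$ be the universal quotient on $\X_Q$. For a coherent sheaf $\mathscr{G}$ on $\X_Q$, the functor $T\mapsto\mathrm{Hom}(\mathscr{G}_T,\Oo_{\X_T})$ is represented by the spectrum of the symmetric algebra of a coherent sheaf on $Q$. This holds because $\X_Q\to Q$ is flat and projective \cite[Theorem 5.8]{Nit}. In particular, the vanishing of such a map is represented by a closed subscheme. The same is true over any other base.

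The algebra $\Ss(\F)$ is a quotient of $\Ss(W\otimes\Oo(-k))$. By Hilbert's finiteness theorem it is generated by finitely many of its graded pieces of positive degree. A homomorphism $\Ss(\F)\to\Oo$ is a collection of linear maps on these pieces which kills the relations. So all homomorphisms $\tau$ are parametrized by a closed subscheme $D=\Spec_Q\mathscr{A}$ of a finite product of Hom schemes.

The group $\GL(W)\times\Gamma$ acts on $D$. Since $(zq,(\tau_d)_d)\simeq(q,(z^d\tau_d)_d)$ for a scalar $z$, the center of $\GL(W)$ gives $\mathscr{A}$ a nonnegative grading with $\mathscr{A}_0=\Oo_Q$. The vertex of the cone $D$ is the locus of trivial $\tau$. Its complement $D^\circ$ has a good geometric quotient by the center,
\[
R=\Proj_Q\mathscr{A},
\]
and $p:R\to H$ is projective.

Locally on $Q$, the coordinates of the map $\Phi$ attached to $\phi_\tau$ are elements of $\mathscr{A}_a$. They have no common zero on $R$, because $\phi_\tau\neq0$. They therefore define an equivariant affine morphism $R\to Q\times_H\mathbf{P}$. It is also proper, hence finite. The pullback of $L$, again written $L$, is ample over $H$ and has the same Hilbert--Mumford weights.

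Let $R^{(s)s}$ be the union of the $K$-(semi)stable loci of the fibers $R_h$, and let $D^{(s)s}$ be its preimage in $D^\circ$. By Theorem \ref{comparison},
\begin{equation}\label{Dss}
D^{(s)s}=\{(h,q,\tau):\ (\F,\tau)\text{ is $\delta$-(semi)stable and }W\xrightarrow{\ \sim\ }H^0(\F(k))\}.
\end{equation}

\subsection{Construction of the universal moduli space}

Recall that a GIT-semistable point is stable if and only if all points with the same image in the quotient have finite stabilizers.

\begin{proposition}\label{quotient}
The set $R^{ss}$ is open and has a projective good quotient $M$ by $K\times\Gamma$, with a morphism $\Theta:M\to\Mg$. For each $h\in H$, the map $(R_h^{ss}\slas K)/\Gamma_h\to M$ is a closed immersion with image $\Theta^{-1}(\pi(h))$. The set $R^s$ is the preimage of an open subscheme $M^s\subseteq M$, over which the quotient is geometric.
\end{proposition}

\begin{proof}
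Let $U\subseteq\Mg$ be an affine open set, with preimages $H_U$ and $R_U$. Then $H_U$ is affine and $R_U$ is projective over it. The algebra
\[
C_U=\bigoplus_{m\geq0}H^0(R_U,L^m)^{K\times\Gamma}
\]
is finitely generated, and its part of degree zero is finite over $\Oo(H_U)^\Gamma=\Oo(U)$. As usual, $\Proj C_U$ is a good quotient of the open subset of $R_U$ where some invariant of positive degree is nonzero. The construction commutes with shrinking $U$. Gluing gives a good quotient $R'\to M$ of an open set $R'\subseteq R$. The scheme $M$ is projective over $\Mg$, hence projective.

Let $h\in H_U$. The orbit $O=\Gamma/\Gamma_h$ is closed in $H_U$, and $p^{-1}(O)=\Gamma\times^{\Gamma_h}R_h$. By Serre vanishing and the exactness of invariants, the restriction map
\[
H^0(R_U,L^m)^{K\times\Gamma}\longrightarrow H^0(p^{-1}(O),L^m)^{K\times\Gamma}=H^0(R_h,L^m)^{K\times\Gamma_h}
\]
is onto for $m\gg0$. This has two consequences.

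First, $R'\cap R_h$ is the semistable locus of $K\times\Gamma_h$ in $R_h$. That locus is $R^{ss}_h$, because $\Gamma_h$ is finite \cite[Proposition 1.15]{GIT}. Hence $R'=R^{ss}$.

Second, taking $\Proj$ gives a closed immersion $R_h^{ss}\slas(K\times\Gamma_h)\to M$. Its image is all of $\Theta^{-1}(\pi(h))$, since every point of $R^{ss}$ over $\pi(h)$ has a $\Gamma$-translate in $R_h$.

Finally, the points of $R^{ss}$ with infinite $K$-stabilizer form a closed invariant set. Let $M^s$ be the complement of its image, which is closed. By the previous paragraph, the fiber of $R^{ss}\to M$ through $x\in R^{ss}_h$ consists of the $\Gamma$-translates of the fiber of $R_h^{ss}\to R_h^{ss}\slas K$ through $x$. So $x$ maps to $M^s$ if and only if $x\in R_h^s$, and in that case the fiber is a single orbit.
\end{proof}

\begin{theorem}\label{main}
The projective scheme $\SPB^{ss}_g:=M$ corepresents $\mathbf{SPB}^{ss}_g$, and its open subscheme $\SPB^s_g:=M^s$ is a coarse moduli space for $\mathbf{SPB}^s_g$. For $X=\X_h$, the scheme $\SPB^{(s)s}_X:=R_h^{(s)s}\slas K$ corepresents $\mathbf{SPB}^{(s)s}_X$. The natural map
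\[
\SPB^{(s)s}_X/\Aut(X)\longrightarrow\SPB^{(s)s}_g
\]
is a closed immersion whose image is the preimage of $[X]\in\Mg$.
\end{theorem}

\begin{proof}
The composition $D^{ss}\to R^{ss}\to M$ is a good quotient by $\GL(W)\times\Gamma$. In particular it is a categorical quotient, and it remains one over any open subset of $M$.

Take a $\delta$-semistable family on $f:X_T\to T$. By Lemma \ref{bounded}, $f_*\F_T(k)$ is locally free of rank $n$, commutes with base change, and generates $\F_T(k)$. Trivialize it and $f_*\omega_{X_T/T}^{10}$ locally on $T$. By \eqref{Dss}, we obtain local maps to $D^{ss}$ which pull the tautological family back to the given one. Two choices of trivializations differ by a map to $\GL(W)\times\Gamma$. So an invariant morphism from $D^{ss}$ to a scheme $N$ gives, by gluing, a natural transformation $\mathbf{SPB}^{ss}_g\to\mathrm{Hom}(-,N)$.

Conversely, evaluating a natural transformation on the tautological family gives an invariant morphism $D^{ss}\to N$. These constructions are inverse to each other, so $M$ corepresents $\mathbf{SPB}^{ss}_g$.

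The same argument applies over any open subset of $M$, such as $M^s$, and to the fibers $D^{(s)s}_h$ with the group $\GL(W)$. Orbits in $D^s$ are isomorphism classes, so $M^s$ is a coarse moduli space. The last assertion follows from Proposition \ref{quotient}.
\end{proof}

A corepresenting scheme is unique, so these are the moduli spaces of \cite{MC,MC2}.

\begin{remark}\label{nilpotents}
If $\Aut(X)$ is trivial, then $O$ is the scheme-theoretic fiber of $\pi$. Good quotients commute with base change, so $\SPB_X^{ss}$ is then the scheme-theoretic fiber of $\Theta$. In general that fiber has extra nilpotents, and the equality of fibers in \cite{MC} has to be read as in Theorem \ref{main}.

For example, let $G=\SL_2$, and let $X$ be a general bielliptic curve of genus $2$. Then $\mathrm{M}^{ss}_X(G)=\mathbf{P}^3$ \cite{NR}. The group $\Aut(X)$ acts through $\mathbb{Z}/2$, nontrivially on both $\mathbf{P}^3$ and the deformation space of $X$. Take anti-invariant coordinates $t$ on the deformation space and $y$ at a fixed point of $\mathbf{P}^3$. Then $ty$ is a nonzero nilpotent on the scheme-theoretic fiber, whereas $\mathbf{P}^3/\Aut(X)$ is reduced.
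\end{remark}

\section{The fibers over the nonsingular locus $\mathrm{M}_g$}\label{sec4}

Now let $X$ be smooth and $P(0)=r(1-g)$. Then $\deg\F=0$ and
\[
\theta(\E)=\deg\E+\frac{a\delta}{r}\rk\E .
\]

\subsection{Principal bundles on a smooth curve}

We use two classical results.
\begin{itemize}
\item[(A)] Tensor products of semistable vector bundles are semistable \cite[Theorem 3.1.4]{HL}. Hence the minimal Harder--Narasimhan slope $\mu_{\min}$ is additive on tensor products.
\item[(B)] (Ramanathan \cite{Rama0,Rama}.) The vector bundles associated with a semistable $G$-bundle are semistable of degree $0$. The functor of semistable $G$-bundles, of all topological types, is corepresented by $\mathrm{M}^{ss}_X(G)$, whose points are the S-equivalence classes. A stable bundle is alone in its class and has finitely many automorphisms. Any other class contains a bundle that reduces to a proper Levi subgroup, and which therefore has infinitely many automorphisms.
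\end{itemize}
A $G$-bundle $\mathcal{P}$ is semistable if and only if $\mathcal{P}(V)$ is. One direction is in (B). If $\mathcal{P}(V)$ is semistable, then by (A) so is the direct summand $\mathrm{ad}\,\mathcal{P}$ of $\mathcal{P}(V)\otimes\mathcal{P}(V)^\vee$. The adjoint bundle of every parabolic reduction then has degree at most $0$, which means that $\mathcal{P}$ is semistable.

Since $G\subseteq\SL(V)$, for $\F$ locally free the algebra $\Ss(\F)$ contains $\bigwedge^rV\otimes\bigwedge^r\F$ in degree $r$. So $\tau$ restricts to a map $\det\tau:\det\F\to\Oo$. Call $(\F,\tau)$ \emph{honest} if $\det\tau$ is an isomorphism. This says that $\tau$ is a section of the open subscheme
\[
\underline{\mathrm{Isom}}(V\otimes\Oo,\F^\vee)/G\ \subseteq\ \underline{\mathrm{Hom}}(V\otimes\Oo,\F^\vee)\slas G=\Spec\Ss(\F),
\]
that is, a reduction of the structure group of $\F^\vee$ to $G$. Thus, on any scheme, the groupoid of honest pairs is equivalent to that of $G$-bundles $\mathcal{P}$, with $\F^\vee=\mathcal{P}(V)$ (cf.\ \cite{Sch02}).

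\subsection{Identification of the fibers}

\begin{proposition}\label{honest}
For any $\delta>0$, a singular principal $G$-bundle $(\F,\tau)$ on $X$ is $\delta$-semistable if and only if it is honest and $\F$ is a semistable vector bundle.
\end{proposition}

\begin{proof}
Suppose first that $(\F,\tau)$ is $\delta$-semistable.

\emph{The bundle $\F$ is semistable.} Let its Harder--Narasimhan factors have ranks $r_j$ and slopes $\mu_j$, so that $\sum r_j\mu_j=0$. Choose integers $u,v>0$ such that all $u\mu_j+v$ are nonnegative integers. Let $\F^i$ be the Harder--Narasimhan term made up of the factors with $u\mu_j+v\geq i$. Then
\[
\sum_{i\geq1}\theta(\F^i)=\sum_j(u\mu_j+v)\,r_j\Bigl(\mu_j+\frac{a\delta}{r}\Bigr)=u\sum_jr_j\mu_j^2+av\delta.
\]
If $\phi_\tau$ is nonzero on $\F^{i_1}\otimes\dots\otimes\F^{i_a}$, then $\sum_\nu\mu_{\min}(\F^{i_\nu})\leq0$ by (A). Since $i_\nu\leq u\mu_{\min}(\F^{i_\nu})+v$, we get $e(\F^\bullet)\leq av$. Hence $0\geq\Lambda(\F^\bullet)\geq u\sum r_j\mu_j^2$, and all $\mu_j$ vanish.

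\emph{The pair is honest.} The forms $\tau_d$ define a map
\[
\psi:\F\longrightarrow\bigoplus_{d=1}^s\bigl(V\otimes(V\otimes\F)^{\otimes(d-1)}\bigr)^\vee.
\]
By (A) the target is semistable of degree $0$, so $\mathscr{N}=\ker\psi$ has nonnegative degree. The $\tau_d$ are symmetric, so $\phi_\tau$ vanishes as soon as one argument lies in $\mathscr{N}$. The filtration $\F\supseteq\mathscr{N}\supseteq0$ thus has $e=0$, and $0\geq\theta(\mathscr{N})\geq\frac{a\delta}{r}\rk\mathscr{N}$. Hence $\mathscr{N}=0$, and $\psi$ is injective on the fiber $\F|_x$ at a general point $x$.

An affine quotient map is surjective, so $\tau|_x$ is evaluation at some bilinear form $\xi:V\otimes\F|_x\to\C$. Suppose that $\xi(V\otimes y)=0$ for some $y\in\F|_x$. The ideal of $S^\bullet(V\otimes\F|_x)$ generated by $V\otimes y$ vanishes at $\xi$. It is $G$-stable, hence preserved by the Reynolds operator. Therefore $\psi(y)=0$, and $y=0$. So $\xi$ is nondegenerate, and $\det\tau\neq0$. As $\deg\F=0$, the map $\det\tau$ is an isomorphism.

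\emph{The converse.} Let $(\F,\tau)$ be honest with $\F$ semistable. Take a filtration $\F^\bullet$ and put $\gamma=\sum_{i\geq1}\rk\F^i$. Then $\sum_{i\geq 1}\theta(\F^i)\leq a\delta\gamma/r$, so it suffices to prove $e(\F^\bullet)\geq a\gamma/r$.

Choose a basis $y_1,\dots,y_r$ of the generic stalk of $\F$ adapted to the filtration. Give $V\otimes y_j$ the weight $\max\{i:y_j\in\F^i\}$. The generic stalk of $\Ss(\F)$ is then bigraded by degree and weight, and has bihomogeneous generators of degrees between $1$ and $s$. The determinant has bidegree $(r,\gamma)$ and is not killed by $\tau$. So $\tau$ is nonzero on some monomial of this bidegree in the generators. One of its factors has a degree $d\leq s$ and weight at least $d\gamma/r$. The Reynolds operator preserves weights, so $\tau_d$ is nonzero on some $V^{\otimes d}\otimes\F^{i_1}\otimes\dots\otimes\F^{i_d}$ with $\sum i_\nu\geq d\gamma/r$. The component $\tau_d^{\otimes a/d}$ of $\phi_\tau$ now gives $e(\F^\bullet)\geq a\gamma/r$.
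\end{proof}

\begin{theorem}\label{smooth}
Let $P(m)=r(2g-2)m+r(1-g)$ and $\delta>0$. For every smooth curve $X$ of genus $g$ we have $\SPB^{(s)s}_X=\mathrm{M}^{(s)s}_X(G)$, so the fiber of $\SPB_g^{(s)s}$ over $[X]$ is $\mathrm{M}^{(s)s}_X(G)/\Aut(X)$. The open subscheme $\SPB_g^{(s)s}\cap\Theta^{-1}(\mathrm{M}_g)$ corepresents the functor of smooth curves of genus $g$ with a (semi)stable principal $G$-bundle.
\end{theorem}

\begin{proof}
Consider a $\delta$-semistable family on a smooth curve $X_T\to T$. The sheaf $\F_T$ is flat with locally free fibers, hence locally free. By Proposition \ref{honest}, $\det\tau_T$ is an isomorphism on each fiber, hence an isomorphism. By the same proposition and the discussion before it, such families are therefore equivalent to families of semistable $G$-bundles on $X_T$. For a fixed curve the two functors agree, so $\SPB^{ss}_X=\mathrm{M}^{ss}_X(G)$.

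The stabilizer in $\GL(W)$ of a point of $D^{ss}_h$ is $\Aut(\F,\tau)$. The center acts with finite stabilizers, so this group is finite exactly when the $K$-stabilizer of the image in $R_h^{ss}$ is. Hence $(\F,\tau)$ is $\delta$-stable if and only if all objects over the same point of $\SPB_X^{ss}$ have finite automorphism groups. By (B), the same condition characterizes stable $G$-bundles. So the stable subfunctors agree as well.

The remaining assertions follow from Theorem \ref{main} and its proof, applied over the open sets $\Theta^{-1}(\mathrm{M}_g)$ and $M^s\cap\Theta^{-1}(\mathrm{M}_g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cooper} G. Cooper, `GIT constructions of compactified universal Jacobians over stacks of stable maps', arXiv:2210.11457.

\bibitem{DM} P. Deligne and D. Mumford, `The irreducibility of the space of curves of given genus', \emph{Publ. Math. IH\'ES} 36 (1969) 75--109.

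\bibitem{Gies} D. Gieseker, \emph{Lectures on moduli of curves} (Tata Institute and Springer, 1982).

\bibitem{GLSS} T. G\'omez, A. Langer, A. Schmitt and I. Sols, `Moduli spaces for principal bundles in arbitrary characteristic', \emph{Adv. Math.} 219 (2008) 1177--1245.

\bibitem{conic} T. G\'omez and I. Sols, `Stability of conic bundles', arXiv:math/9911198.

\bibitem{GS} T. G\'omez and I. Sols, `Stable tensors and moduli space of orthogonal sheaves', arXiv:math/0103150.

\bibitem{Hu} Y. Hu, `Relative geometric invariant theory and universal moduli spaces', arXiv:alg-geom/9504014.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition (Cambridge University Press, 2010).

\bibitem{L} A. Langer, `Moduli spaces of principal bundles on singular varieties', \emph{Kyoto J. Math.} 53 (2013) 3--23.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition (Springer, 1994).

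\bibitem{MC} \'A. L. Mu\~noz Casta\~neda, `A compactification of the universal moduli space of principal $G$-bundles', arXiv:1806.06300.

\bibitem{MC2} \'A. L. Mu\~noz Casta\~neda, `On the moduli space of singular principal $G$-bundles over stable curves', arXiv:1806.09741.

\bibitem{MS} \'A. L. Mu\~noz Casta\~neda and A. Schmitt, `Singular principal bundles on reducible nodal curves', arXiv:1911.01578.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, `Moduli of vector bundles on a compact Riemann surface', \emph{Ann. of Math.} 89 (1969) 14--51.

\bibitem{Nit} N. Nitsure, `Construction of Hilbert and Quot schemes', in \emph{Fundamental algebraic geometry}, Math. Surveys Monogr. 123 (AMS, 2005).

\bibitem{Pando} R. Pandharipande, `A compactification over $\overline{M}_g$ of the universal moduli space of slope-semistable vector bundles', \emph{J. Amer. Math. Soc.} 9 (1996) 425--471.

\bibitem{Rama0} A. Ramanathan, `Stable principal bundles on a compact Riemann surface', \emph{Math. Ann.} 213 (1975) 129--152.

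\bibitem{Rama} A. Ramanathan, `Moduli for principal bundles over algebraic curves I, II', \emph{Proc. Indian Acad. Sci. Math. Sci.} 106 (1996) 301--328, 421--449.

\bibitem{Sch02} A. Schmitt, `Singular principal bundles over higher-dimensional manifolds and their moduli spaces', \emph{Int. Math. Res. Not.} (2002) 1183--1210.

\bibitem{Sch-univ} A. Schmitt, `A universal construction for moduli spaces of decorated vector bundles over curves', \emph{Transform. Groups} 9 (2004) 167--209.

\bibitem{Sch04} A. Schmitt, `Global boundedness for decorated sheaves', \emph{Int. Math. Res. Not.} (2004) 3637--3671.

\bibitem{Simpson} C. Simpson, `Moduli of representations of the fundamental group of a smooth projective variety I', \emph{Publ. Math. IH\'ES} 79 (1994) 47--129.

\end{thebibliography}
\end{document}
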